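\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{q}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{CP}^{1}}
\newcommand{\db}{\bar\partial}
\newcommand{\mb}{\bar\mu}
\newcommand{\HD}{H_{\mathrm{Dol}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\rank}{rank}

\title{Non-integrable Almost Complex Manifolds with\\ Finite Dimensional Dolbeault Cohomology}
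\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coelho, Placini and Stelzig proved that a compact almost complex $4$-manifold is complex exactly when its Dolbeault cohomology, in the sense of Cirici and Wilson, is finite dimensional. We show that this criterion fails in every even real dimension from $8$ on. For a natural family of non-integrable structures on the product of $\PP$ and a torus, the cohomology is finite dimensional if and only if a Diophantine condition holds. In that case we compute it, and find that the Fr\"olicher spectral sequence degenerates at the first page.

The same method gives nowhere integrable examples on all non-abelian compact connected Lie groups of even rank at least $6$. Some of these are simply connected and maximally non-integrable. In real dimension at most $8$, by contrast, maximal non-integrability forces the cohomology to be infinite dimensional.
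\end{abstract}

\tableofcontents

\section{Introduction}

The Dolbeault groups of a compact complex manifold are finite dimensional, and their dimensions are among its most basic invariants. Problem 20 of Hirzebruch's list \cite{Hir}, attributed to Kodaira and Spencer, asks for an extension of these numbers to almost complex manifolds which depends on the almost complex structure alone.

A cohomology theory for this purpose was introduced by Cirici and Wilson \cite{CW}. Let $(M,J)$ be an almost complex manifold of real dimension $2n$, and let $A^{p,q}$ be its space of smooth $(p,q)$-forms. The exterior derivative splits as $d=\mb+\db+\partial+\mu$, with components of bidegrees $(-1,2)$, $(0,1)$, $(1,0)$ and $(2,-1)$. From $d^2=0$ we get
\begin{equation}\label{rel}
\mb^2=0,\qquad \mb\db+\db\mb=0,\qquad \db^2+\mb\partial+\partial\mb=0.
\end{equation}
Hence $\db$ induces a differential on the cohomology $H_{\mb}^{p,q}$ of $\mb$, and the \emph{Dolbeault cohomology} is
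$$\HD^{p,q}(M,J)=H^q(H_{\mb}^{p,\bullet},\db).$$
We write $h^{p,q}$ for its dimension. These groups are the usual ones when $J$ is integrable. In general they form the first page of a Fr\"olicher spectral sequence converging to $H^\bullet(M,\C)$, see \cite{CW}.

The operator $\mb$ is dual to the Nijenhuis tensor
$$N:\Lambda^2E\to T_\C M/E,\qquad N(U,V)=[U,V] \bmod E,\qquad E=T^{0,1}M.$$
We call $J$ \emph{nowhere integrable} if $N$ has no zeros, and \emph{maximally non-integrable} if its complex rank is $\min\{n,\binom n2\}$ everywhere.

On a compact manifold $\HD^{p,0}$ and $\HD^{p,n}$ are finite dimensional \cite{CW}, but the other groups need not be. Coelho, Placini and Stelzig \cite{CPS} proved that in real dimensions $4$ and $6$ the total space $\HD$ is infinite dimensional as soon as $N$ has maximal rank at one point. For compact $4$-manifolds they deduced the criterion
$$\dim\HD(M,J)<\infty\quad\Longleftrightarrow\quad J\text{ is integrable}.$$
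See \cite{Ref} for recent work on the $4$-dimensional case. This leaves the following question.

\begin{q}\label{main}
Let $(M,J)$ be a compact almost complex manifold whose Dolbeault cohomology is finite dimensional. Must $J$ be integrable?
\end{q}

To our knowledge, no non-integrable structure with finite dimensional Dolbeault cohomology has appeared in the literature. We answer Question \ref{main} negatively in every real dimension $2n\ge 8$.

Our first examples live on $\PP\times T$, where $T$ is a complex torus of dimension $k$. Let $\fa$ be the space of constant $(0,1)$-vector fields on $T$, and $\fs\cong\mathfrak{sl}_2(\C)$ the space of holomorphic vector fields on $\PP$. Each linear map $\beta:\fa\to\fs$ defines an almost complex structure $J_\beta$, which is non-integrable when $\rank\beta\geq 2$. It is described in Section \ref{model}, where we also define Diophantine subspaces. Almost every line in $\fa$ is Diophantine.

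\begin{thm}\label{thmA}
Let $\beta:\fa\to\fs$ have rank $r\in\{2,3\}$. The Dolbeault cohomology of $(\PP\times T,J_\beta)$ is finite dimensional if and only if $\ker\beta$ is Diophantine. In that case the Fr\"olicher spectral sequence degenerates at the first page, and
$$\sum_{p,q}h^{p,q}x^py^q=(1+x)^k(1+y)^{k-r}P_r(x,y),$$
where
$$P_2=1+2y+2y^2+2xy^2+xy^3,\qquad P_3=1+3y+4y^2+4xy^2+3xy^3+xy^4.$$
Such $\beta$ exist whenever $k>r$.
\end{thm}

So even the equalities $b_m=\sum_{p+q=m}h^{p,q}$ for all $m$ do not imply integrability. One might suspect that this relies on a large fundamental group, or on $N$ having small rank. Our second result shows that it relies on neither, as far as finiteness is concerned.

\begin{thm}\label{thmB}
\begin{enumerate}
\item Every non-abelian compact connected Lie group of even rank at least $6$ carries a nowhere integrable almost complex structure with finite dimensional Dolbeault cohomology. This includes $S^3\times (S^1)^{2n-3}$ for all $n\ge4$.
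\item For $n=48$ and for every $n\ge161$, there is a compact simply connected maximally non-integrable almost complex $2n$-manifold with finite dimensional Dolbeault cohomology.
\end{enumerate}
\end{thm}

Thus the theorem of \cite{CPS} on maximally non-integrable structures also fails in high dimensions. It does extend to dimension $8$, and to rank two in dimension $6$.

\begin{thm}\label{thmC}
Let $(M,J)$ have real dimension $2n\geq4$. If $\rank N>\binom{n-1}{2}$ at some point, then $\HD^{0,1}(M,J)$ is infinite dimensional.
\end{thm}

One case of Question \ref{main} is not decided by these results, namely $6$-manifolds with $\rank N\le1$ everywhere.

Our proof of finiteness uses a torus action and has two steps:
$$\text{all forms}\ \xrightarrow{\ \text{small divisors}\ }\ \text{invariant forms}\ \xrightarrow{\ \text{flatness of }C^\infty\ }\ \text{coherent sheaves}.$$
We first expand forms in Fourier series. Cartan's formula gives a contracting homotopy on each non-zero mode, and the Diophantine condition allows these homotopies to be summed. This use of small divisors goes back to Greenfield and Wallach \cite{GW}. Its closest analogue in complex geometry is the work of Vogt \cite{Vogt} and Kazama \cite{Kaz} on toroidal groups. In the second step, the Nijenhuis tensor descends to a holomorphic bundle map on the quotient by the torus. Its rank may jump, but Malgrange's flatness theorem \cite{Mal} still bounds the invariant cohomology by the cohomology of coherent sheaves.

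Section \ref{fourier} carries out these steps. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Sections \ref{count}, \ref{groups} and \ref{low}.

\section{The Manifold $\PP\times T$}\label{model}

Throughout, $T=\ft/\Lambda$ is a real torus of dimension $2k$. Its characters are $e^{2\pi i\lambda}$, for $\lambda$ in the dual lattice $\Lambda^*$. We extend each $\lambda$ complex linearly to $\ft_\C$, and fix a Hermitian norm on $\ft_\C$. A subspace $\fa$ with $\ft_\C=\fa\oplus\bar\fa$ makes $T$ a complex torus whose constant $(0,1)$-vector fields are the elements of $\fa$.

\subsection{The almost complex structures $J_\beta$}

Let $z$ be the affine coordinate on $\PP$, so that $\fs$ is spanned by $\partial_z$, $z\partial_z$ and $z^2\partial_z$. Given a linear map $\beta:\fa\to\fs$, consider the bundle
\begin{equation}\label{Ebeta}
E=T^{0,1}\PP\oplus\{a+\beta(a)\mid a\in\fa\}
\end{equation}
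over $\PP\times T$. A vector in $E\cap\bar E$ projects to $\fa\cap\bar\fa=0$ in $\ft_\C$, so it lies in $T^{0,1}\PP\cap T^{1,0}\PP=0$. Therefore $E$ is the $(0,1)$-tangent bundle of an almost complex structure $J_\beta$, invariant under translations of $T$.

The brackets of the generators are
\begin{equation}\label{brackets}
[\partial_{\bar z},a+\beta(a)]=0,\qquad [a+\beta(a),a'+\beta(a')]=[\beta(a),\beta(a')],
\end{equation}
and the last field lies in $T^{1,0}\PP\subset\bar E$. Two independent elements of $\mathfrak{sl}_2(\C)$ never commute, so $J_\beta$ is integrable exactly when $\rank\beta\le1$. If $\rank\beta=3$, the brackets span $\fs$ and $J_\beta$ is nowhere integrable. The maps of rank at least two are the classical obstructed infinitesimal deformations of $\PP\times T$ found by Kodaira and Spencer \cite{KS}.

\subsection{Diophantine subspaces}

We call a complex subspace $\fk\subset\ft_\C$ \emph{Diophantine} if there are $c,\tau>0$ with
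$$\|\lambda|_{\fk}\|\ge c|\lambda|^{-\tau}\qquad\text{for all }\lambda\in\Lambda^*\setminus\{0\}.$$
The zero subspace is not Diophantine, and any subspace containing a Diophantine one is Diophantine.

\begin{lem}\label{ae}
For almost every $v\in\fa$, the line $\C v$ is Diophantine.
\end{lem}
\begin{proof}
A real linear form vanishing on $\fa$ vanishes on $\bar\fa$ too. Hence $\|\lambda|_\fa\|\ge c|\lambda|$ for some $c>0$. It follows that the set of $v$ in the unit ball of $\fa$ with $|\lambda(v)|<|\lambda|^{-k}$ has measure at most $C|\lambda|^{-2k-2}$. These measures are summable over $\Lambda^*\setminus\{0\}$, so almost every $v$ lies in only finitely many of the sets. Also, almost every $v$ has $\lambda(v)\neq0$ for all $\lambda\ne0$.
\end{proof}

For an explicit example take $T=\C^3/\Z[i]^3$ with coordinates $w_1,w_2,w_3$, and put $\theta=\sqrt[3]{2}$. Let $E$ be spanned by
\begin{equation}\label{explicit}
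\partial_{\bar z},\qquad v=\partial_{\bar w_1}+\theta\partial_{\bar w_2}+\theta^2\partial_{\bar w_3},\qquad \partial_{\bar w_2}+\partial_z,\qquad \partial_{\bar w_3}+z\partial_z.
\end{equation}
Here $\rank\beta=2$ and $\ker\beta=\C v$. For $\lambda\ne0$, the real or the imaginary part of $2\lambda(v)$ is a non-zero element of $\Z[\theta]$. Its norm is a non-zero integer and its two other conjugates are $O(|\lambda|)$. So $|\lambda(v)|\ge c|\lambda|^{-2}$, and $\C v$ is Diophantine.

\section{Fourier Series along a Torus Action}\label{fourier}

In this section $\pi:M\to B$ is a principal $T$-bundle over a compact complex manifold, and $J$ is a $T$-invariant almost complex structure on $M$. We identify elements of $\ft_\C$ with their fundamental vector fields, and make two assumptions.
\begin{enumerate}
\item[(A)] There is a Diophantine subspace $\fk\subset\ft_\C$ consisting of sections of $E$.
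\item[(B)] There is a $T$-invariant subbundle $L\subset E$, mapped isomorphically onto $T^{0,1}B$ by $d\pi$ at each point, such that $[L,L]\subset L$ and $[L,E]\subset E$.
\end{enumerate}
The brackets in (B) are brackets of sections. We do not assume that $\pi$ is pseudoholomorphic.

\subsection{Decomposing forms}

For a smooth form $\eta$ on $M$ and $\lambda\in\Lambda^*$, put
$$\eta_\lambda=\int_Te^{-2\pi i\lambda(t)}\,t^*\eta\,dt.$$
Then $\mathcal L_v\eta_\lambda=2\pi i\lambda(v)\eta_\lambda$ for $v\in\ft_\C$. Integration by parts shows that each $C^m$ norm of $\eta_\lambda$ decays faster than any power of $|\lambda|$, and $\eta=\sum\eta_\lambda$ in $C^\infty$.

Since $T$ preserves $J$, the map $\eta\mapsto\eta_\lambda$ preserves bidegrees and commutes with $\mb$ and $\db$. So the space of forms is the direct sum of the invariant forms $A_0$ and the space $A'=\{\eta\mid\eta_0=0\}$, and correspondingly
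$$\HD(M,J)=\HD(A_0)\oplus\HD(A').$$
We treat the two summands in turn.

\subsection{The $\lambda\neq0$ case}

\begin{prop}\label{nonzero}
If {\rm(A)} holds, then $\HD(A')=0$.
\end{prop}
\begin{proof}
For $v\in\fk$, the contraction $\iota_v$ has bidegree $(0,-1)$ and $\mathcal L_v$ has bidegree $(0,0)$. Comparing bidegrees in Cartan's formula $\mathcal L_v=d\iota_v+\iota_vd$ gives
\begin{equation}\label{cartan}
\mb\iota_v+\iota_v\mb=0,\qquad \db\iota_v+\iota_v\db=\mathcal L_v.
\end{equation}
For each $\lambda\ne0$ choose $v_\lambda\in\fk$ with $2\pi i\lambda(v_\lambda)=1$ and $|v_\lambda|\le C|\lambda|^\tau$. Then
$$S\eta=\sum_{\lambda\ne0}\iota_{v_\lambda}\eta_\lambda$$
converges in $C^\infty$ and defines an operator on $A'$. By \eqref{cartan}, it satisfies $\mb S+S\mb=0$ and $\db S+S\db=\mathrm{id}$. The first identity lets $S$ act on the $\mb$-cohomology of $A'$, and the second makes it a contracting homotopy there.
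\end{proof}

\subsection{The $\lambda=0$ case}

Assume (B). The $T$-equivariant bundles $E/L$ and $T_\C M/E$ descend to bundles on $B$, which we call $F$ and $W$. A $(0,1)$-vector field $X$ on $B$ has a unique invariant lift $\tilde X$ to $L$, and lifting preserves brackets. For an invariant vector field $U$ representing a section of $F$ or $W$, set
\begin{equation}\label{bott}
\db_XU=[\tilde X,U].
\end{equation}
By (B) this is a well defined $\db$-operator on each bundle, and it is flat by the Jacobi identity. Thus $F$ and $W$ are holomorphic vector bundles.

Since $[L,E]\subset E$, the Nijenhuis tensor descends to a map $N:\Lambda^2F\to W$. Extend $-N^*:W^*\to\Lambda^2F^*$ to an odd derivation of $\Lambda W^*\otimes\Lambda F^*$ which vanishes on $F^*$. This gives bundle maps
$$m:\Lambda^pW^*\otimes\Lambda^sF^*\to\Lambda^{p-1}W^*\otimes\Lambda^{s+2}F^*,\qquad m^2=0.$$

\begin{prop}\label{zero}
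If {\rm(B)} holds, then $m$ is holomorphic. Let $\cH^{p,s}$ be its cohomology sheaf at $\cO(\Lambda^pW^*\otimes\Lambda^sF^*)$. For each $p$ there is a spectral sequence
$$E_1^{s,j}=H^j(B,\cH^{p,s})\ \Longrightarrow\ \HD^{p,s+j}(A_0).$$
\end{prop}
\begin{proof}
Choose an invariant complement to $L$ in $E$. This identifies the invariant $(p,q)$-forms with
$$A_0^{p,q}=\bigoplus_{s+j=q}A^{0,j}(B,\Lambda^pW^*\otimes\Lambda^sF^*).$$
Here $W^*$ corresponds to $(1,0)$-forms, $F^*$ to $(0,1)$-forms vanishing on $L$, and $(T^{0,1}B)^*$ to $(0,1)$-forms vanishing on the complement. The derivation $\mb$ kills functions and $(0,1)$-forms. On a $(1,0)$-form $\varphi$ it is given by $\mb\varphi(U,V)=-\varphi([U,V])$. Hence $\mb$ acts by $m$ on the coefficients, up to the usual sign. In particular it raises $s$ by exactly two.

Next consider the derivation $\db$. If $\alpha$ is a section of $F^*$, then $\db\alpha$ vanishes on $\Lambda^2L$, because $[L,L]\subset L$. So $\db$ does not lower $s$. Let $\db_0$ be its component which preserves $s$. We claim that $\db_0$ is the Dolbeault operator of the holomorphic bundle $\Lambda W^*\otimes\Lambda F^*$. Both are derivations, so it suffices to check this on generators. On functions and on $A^{0,1}(B)$ it holds because lifting preserves brackets. If $\alpha$ is a section of $F^*$ or $W^*$, then $\alpha(\tilde X)=0$, and so
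$$d\alpha(\tilde X,U)=X(\alpha(U))-\alpha([\tilde X,U]).$$
This is the operator dual to \eqref{bott}, which proves the claim.

The component of $\mb\db+\db\mb=0$ which raises $s$ by two is $\mb\db_0+\db_0\mb=0$. Therefore $m$ is holomorphic.

Let $\mathcal A^{0,j}$ be the sheaf of smooth $(0,j)$-forms on $B$. We use the theorem that $\mathcal A^{0,j}$ is a flat $\cO$-module. Indeed, smooth germs are flat over real analytic germs \cite[Chapter VI]{Mal}, and $\C\{z,\bar z\}$ is flat over $\C\{z\}$. By flatness, the cohomology sheaves of $m$ acting on smooth $(0,j)$-forms are $\mathcal A^{0,j}\otimes_\cO\cH^{p,s}$. Taking global sections is exact on sheaves of $C^\infty$-modules, so
$$H_{\mb}^{p,q}(A_0)=\bigoplus_{s+j=q}\Gamma(B,\mathcal A^{0,j}\otimes_\cO\cH^{p,s}).$$
Filter this complex by $s$. The filtration is finite and is preserved by $\db$, and the differential on the associated graded complex is $\db_0=\db\otimes1$.

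Finally, $0\to\cO\to\mathcal A^{0,0}\to\mathcal A^{0,1}\to\cdots$ is a bounded exact complex of flat modules, so it stays exact after tensoring with $\cH^{p,s}$. Thus $\mathcal A^{0,\bullet}\otimes_\cO\cH^{p,s}$ is a fine resolution of $\cH^{p,s}$, which identifies the first page.
\end{proof}

The sheaves $\cH^{p,s}$ are coherent, so their cohomology is finite dimensional by the Cartan--Serre theorem \cite{CS}. Combining Propositions \ref{nonzero} and \ref{zero} gives our finiteness criterion.

\begin{thm}\label{crit}
If {\rm(A)} and {\rm(B)} hold, then for all $p$ and $q$,
$$h^{p,q}(M,J)\le\sum_{s+j=q}\dim H^j(B,\cH^{p,s})<\infty.$$
\end{thm}

\section{Computing $h^{p,q}$ for $\PP\times T$}\label{count}

We now prove Theorem \ref{thmA}. Put $\fk=\ker\beta$ and choose a complement $\fb$ to it in $\fa$, so that $\dim\fb=r$. By \eqref{brackets}, condition (B) holds with $B=\PP$ and $L=T^{0,1}\PP$. If $K$ is the canonical bundle of $\PP$, then as holomorphic bundles
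$$F^*=(\fk^*\oplus\fb^*)\otimes\cO,\qquad W^*=K\oplus(\bar\fa^*\otimes\cO).$$
The map $m$ vanishes on $\bar\fa^*$. On $K$ it is the map
$$\nu:K\to\Lambda^2\fb^*\otimes\cO,\qquad \nu(\gamma)(b,b')=-\gamma([\beta(b),\beta(b')]).$$
For $r=2$ this is multiplication by a non-zero holomorphic vector field, which has two zeros counted with multiplicity. For $r=3$ it has no zeros, and therefore
\begin{equation}\label{onto}
m:K\otimes\fb^*\to\Lambda^3\fb^*\otimes\cO
\end{equation}
is a surjective bundle map.

\subsection{The Diophantine case}

Suppose that $\fk$ is Diophantine, so that (A) holds. By Lemma \ref{ae}, there are such $\beta$ whenever $k>r$.

The complex defined by $m$ is the tensor product of $\Lambda\bar\fa^*\otimes\Lambda\fk^*$, with zero differential, and $(\cO\oplus K)\otimes\Lambda\fb^*$. The first factor contributes $(1+x)^k(1+y)^{k-r}$ to the bound of Theorem \ref{crit}. Write $\mathcal G^{p,s}$ for the cohomology sheaves of the second.

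When $r=2$, the non-zero ones are
$$\mathcal G^{0,0}=\cO,\quad \mathcal G^{0,1}=\cO^{\oplus2},\quad \mathcal G^{0,2}=\cO/\nu(K),\quad \mathcal G^{1,1}=K^{\oplus2},\quad \mathcal G^{1,2}=K.$$
The sheaf $\mathcal G^{0,2}$ is a torsion sheaf of length two. Since $\cO$ has only $H^0$ and $K$ has only $H^1$, both one dimensional, we obtain
$$\sum_{p,s,j}\dim H^j(\mathcal G^{p,s})\,x^py^{s+j}=1+2y+2y^2+2xy^2+xy^3=P_2.$$

When $r=3$, the non-zero ones are
$$\mathcal G^{0,0}=\cO,\quad \mathcal G^{0,1}=\cO^{\oplus3},\quad \mathcal G^{1,2}=K^{\oplus3},\quad \mathcal G^{1,3}=K,$$
together with those in the exact sequences
$$0\to K\to\cO^{\oplus3}\to\mathcal G^{0,2}\to0,\qquad 0\to\mathcal G^{1,1}\to K^{\oplus3}\to\cO\to0.$$
The long exact sequences show that $\mathcal G^{0,2}$ has only $H^0$ and $\mathcal G^{1,1}$ has only $H^1$, both of dimension four. The same sum is now $P_3$.

So $h^{p,q}$ is at most the coefficient of $x^py^q$ in $(1+x)^k(1+y)^{k-r}P_r(x,y)$. In both cases $P_r(t,t)=(1+t)^r(1+t^2)$. Setting $x=y=t$ in our bound therefore gives $(1+t)^{2k}(1+t^2)$, which is the Poincar\'e polynomial of $\PP\times T$. On the other hand, the Fr\"olicher spectral sequence shows that $\sum_{p+q=d}h^{p,q}$ is at least the $d$-th Betti number. Hence every bound is attained, and the spectral sequence degenerates at the first page.

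For the $8$-dimensional example \eqref{explicit}, the numbers $h^{p,q}$ are as follows.
$$\begin{array}{c|ccccc}
 & q=0&q=1&q=2&q=3&q=4\\ \hline
p=0&1&3&4&2&0\\
p=1&3&9&14&9&1\\
p=2&3&9&18&15&3\\
p=3&1&3&10&11&3\\
p=4&0&0&2&3&1
\end{array}$$
Note that $h^{0,2}\ne h^{4,2}$. Serre duality can thus fail even when all the groups are finite dimensional.

\subsection{The non-Diophantine case}

Let $\fk C^\infty(T)$ be the span of the functions $v(f)$, with $v\in\fk$ and $f\in C^\infty(T)$. We begin with a standard fact, compare \cite{GW}.

\begin{lem}\label{liouville}
If $\fk$ is not Diophantine, then $\fk C^\infty(T)$ has infinite codimension in $C^\infty(T)$.
\end{lem}
\begin{proof}
There are distinct $\lambda_j\in\Lambda^*$ with $|\lambda_j|\ge2^j$ and $\|\lambda_j|_\fk\|\le|\lambda_j|^{-j}$. If some non-zero $\lambda$ vanishes on $\fk$, we can take multiples of it. Otherwise the second inequality has infinitely many solutions for each $j$, or else $\fk$ would be Diophantine with $\tau=j$.

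The Fourier coefficient at $\lambda_j$ of an element of $\fk C^\infty(T)$ is $O(|\lambda_j|^{-j})$. Partition $\mathbb N$ into infinitely many infinite sets $I$. The smooth functions $\sum_{j\in I}|\lambda_j|^{-j/2}e^{2\pi i\lambda_j}$ are then linearly independent modulo $\fk C^\infty(T)$.
\end{proof}

Together with this lemma, the next proposition completes the proof of Theorem \ref{thmA}.

\begin{prop}
Let $l=\dim\fk$. Then $h^{0,l+2}\ge\dim C^\infty(T)/\fk C^\infty(T)$.
\end{prop}
\begin{proof}
We have $H_{\mb}^{0,\bullet}=A^{0,\bullet}/\cI$, where $\cI$ is the ideal generated by the forms $\nu(\gamma)$, for smooth sections $\gamma$ of $K$. Take bases $v_i$ of $\fk$ and $b_j$ of $\fb$, with dual bases $v^i$ and $b^j$. In terms of the splitting \eqref{Ebeta}, it follows from \eqref{brackets} that on $A^{0,\bullet}$
$$\db=\db_z+D+\sum_iv^i\wedge v_i,\qquad D=\sum_jb^j\wedge(b_j+\beta(b_j)),$$
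where the vector fields differentiate the coefficients. Since $H^1(\PP,\cO)=0$, there is a continuous Green operator $R$ from $(0,1)$-forms on $\PP$ to functions, with $\db_zR=\mathrm{id}$ and with $f-R\db_zf$ constant for all $f$.

Regard an area form $\vartheta$ on $\PP$ as a $K$-valued $(0,1)$-form, and set
$$\psi=R(\nu(\vartheta))\in C^\infty(\PP)\otimes\Lambda^2\fb^*.$$
Let $Y$ be the subspace of $C^\infty(\PP)\otimes\Lambda^2\fb^*$ spanned by the constants and the image of $\nu$. That image is closed. For $r=3$ it is the space of sections of a subbundle. For $r=2$ it is defined by conditions on Taylor series, since a smooth function is divisible by a power of $z$ exactly when its Taylor series at $0$ is. So $Y$ is closed.

If $\psi-\nu(\gamma)$ were constant, then $\vartheta=\db\gamma=d\gamma$, contradicting $\int\vartheta\ne0$. Hence $\psi\notin Y$. By the Hahn--Banach theorem there is a continuous functional $\ell$ with $\ell(\psi)=1$ and $\ell(Y)=0$.

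Put $\kappa=v^1\wedge\dots\wedge v^l$, and for $u\in C^\infty(T)$ consider the form $u\,\psi\wedge\kappa$. Applying $\db_z$ to it gives $u\,\nu(\vartheta)\wedge\kappa\in\cI$. Applying $D$ gives a section of $\Lambda^3\fb^*\wedge\kappa$, which is zero if $r=2$ and lies in $\cI$ by \eqref{onto} if $r=3$. The remaining part of $\db$ kills it. So it defines a class in $\HD^{0,l+2}$. It suffices to show that if this class vanishes, then $u\in\fk C^\infty(T)$.

Suppose that $u\,\psi\wedge\kappa-\db\eta\in\cI$. Write $\eta=(f+g)\wedge\kappa+\eta'$, where $f$ is a $(0,1)$-form along $\PP$, $g$ is a $\fb^*$-valued function, and $\eta'$ has degree less than $l$ in $\fk^*$. By \eqref{rel}, $\db^2$ takes $A^{0,\bullet}$ into $\cI$. We may therefore subtract $\db((Rf)\kappa)$ from $\eta$ and assume that $f=0$.

Write $\equiv$ for equality modulo sums of derivatives along $\fk$. Comparing the coefficients of $\kappa$ gives
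$$\db_zg\equiv0,\qquad u\psi\equiv Dg+\nu(\gamma),$$
where $\gamma$ is a smooth section of $K$ over $\PP\times T$. The operators $R$ and $\ell$, applied in the variable $z$, commute with derivatives along $\fk$, and so does $D$. Thus all three respect $\equiv$. The first relation shows that $g\equiv g_0$, where $g_0=g-R\db_zg$ is independent of $z$. Then $Dg_0$ is also independent of $z$. Applying $\ell$ to $u\psi\equiv Dg_0+\nu(\gamma)$ gives $u\equiv0$, as required.
\end{proof}

\begin{cor}
In every real dimension $2n\geq 8$ there are two compact almost complex manifolds with isomorphic universal covers, exactly one of which has finite dimensional Dolbeault cohomology.
\end{cor}
\begin{proof}
Take $k=n-1$ and $\beta$ of rank two with Diophantine kernel. Choose $A\in GL(\fa)$ so that some non-zero $\lambda\in\Lambda^*$ vanishes on $\ker(\beta A)$. The real automorphism $A\oplus\bar A$ of $\ft$ identifies the lifts of $J_{\beta A}$ and $J_\beta$ to $\PP\times\ft$. Now apply Theorem \ref{thmA}.
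\end{proof}

\section{Compact Lie Groups}\label{groups}

In this section we prove Theorem \ref{thmB}. Let $G$ be a compact connected Lie group with a maximal torus $T$ of dimension $2k$. A choice of positive roots and of $\fa$ gives
$$\fg_\C=\fa\oplus\bar\fa\oplus\fn\oplus\bar\fn.$$
The flag manifold $B=G/T$ is a complex manifold whose $(0,1)$-tangent bundle is induced by $\fn$. For $X\in\fg_\C$, write $X^L$ and $X^R$ for the corresponding left and right invariant vector fields. Given a linear map $\beta:\fa\to\fg_\C$, put
$$L=\{X^L\mid X\in\fn\},\qquad E=L\oplus\{a^L+\beta(a)^R\mid a\in\fa\}.$$
For $\beta=0$ this is the complex structure of Samelson \cite{Sam}. Since $G$ is compact, $T_\C G=E\oplus\bar E$ for all sufficiently small $\beta$. We again call the resulting almost complex structure $J_\beta$.

\begin{prop}\label{lie}
If $\beta$ is small and $\ker\beta$ is Diophantine, then $\HD(G,J_\beta)$ is finite dimensional.
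\end{prop}
\begin{proof}
Let $T$ act by right multiplication. It preserves $L$ and fixes the fields $a^L$ and $\beta(a)^R$, so it preserves $J_\beta$. The fundamental field of $a\in\ker\beta$ is $a^L$, which is a section of $E$. This is condition (A).

Left and right invariant fields commute. Hence for $X,X'\in\fn$ and $a\in\fa$,
$$[X^L,X'^L]=[X,X']^L,\qquad [X^L,a^L+\beta(a)^R]=[X,a]^L.$$
Both are sections of $L$, which gives (B). Now apply Theorem \ref{crit}.
\end{proof}

The remaining brackets give the Nijenhuis tensor:
\begin{equation}\label{NG}
N\big(a^L+\beta(a)^R,\,a'^L+\beta(a')^R\big)=-[\beta(a),\beta(a')]^R \bmod E.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Lemma \ref{ae}, there is a basis $v,e_1,\dots,e_{k-1}$ of $\fa$ with $\C v$ Diophantine. We will always set $\beta(v)=0$, so that Proposition \ref{lie} applies. Let $\varepsilon>0$ be small.

For the first part, $k\geq3$ and there are $X_1,X_2\in\fg$ which do not commute. Put $\beta(e_1)=\varepsilon X_1$, $\beta(e_2)=\varepsilon X_2$, and $\beta(e_j)=0$ for $j>2$. The field $[X_1,X_2]^R$ is real and nowhere zero, while $E$ contains no non-zero real vector. By \eqref{NG}, $J_\beta$ is nowhere integrable.

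For the second part, let $G=\prod G_i$ be a product of simply connected simple groups. Suppose we have subsets $S_i\subset\{1,\dots,k-1\}$ with
\begin{equation}\label{blocks}
|S_i|=\dim G_i,\qquad |S_i\cap S_{i'}|\le1\quad\text{for }i\ne i'.
\end{equation}
Choose a basis $(X_{ij})_{j\in S_i}$ of each Lie algebra $\fg_i$, and define
$$\beta(e_j)=\varepsilon\sum_{i\,:\,j\in S_i}X_{ij}.$$
Two distinct elements $j,j'$ of $S_i$ lie together in no other subset, so
$$[\beta(e_j),\beta(e_{j'})]=\varepsilon^2[X_{ij},X_{ij'}].$$
These brackets span $\fg_\C$, because $[\fg_i,\fg_i]=\fg_i$. By \eqref{NG}, $N$ is surjective at every point, and $J_\beta$ is maximally non-integrable.

It remains to find the subsets. For $G=SU(2)^{32}$ we have $n=48$ and $k-1=15$. Take $32$ of the $35$ lines in the projective $3$-space over $\mathbb F_2$, which has $15$ points.

For $n\ge161$, write $n=3a+4b$ with $b\in\{0,1,2\}$ and $a\ge51$. The group $G=SU(2)^{2a}\times SU(3)^b$ has dimension $2n$, and $k=a+b$. Put $d=\lceil\sqrt{2a}\,\rceil$, so that $3d+16\le a-1$. Inside three disjoint copies of $\Z/d$, the $d^2$ triples $(x,y,x+y)$ meet pairwise in at most one point. Use $2a$ of them for the factors $SU(2)$. At least $16$ indices remain, and we use disjoint sets of $8$ of them for the factors $SU(3)$. This gives \eqref{blocks}.
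\end{proof}

\section{Low Dimensions}\label{low}

We finish with Theorem \ref{thmC}. Since $\rank N\le n$, its hypothesis covers three cases: $n=2$ with $\rank N=1$, $n=3$ with $\rank N\ge2$, and $n=4$ with $\rank N=4$. For maximal rank and $n\le3$, the infinite dimensionality of $\HD$ is due to \cite{CPS}. We use a standard property of underdetermined systems, compare \cite[2.3.8]{Gro}.

\begin{lem}\label{under}
Let $U\subset\mathbb R^d$ be open and non-empty. Let $P:C^\infty(U,\C^a)\to C^\infty(U,\C^b)$ be a first order linear differential operator with smooth coefficients, where $a>b$. Then the compactly supported solutions of $P\alpha=0$ form an infinite dimensional space.
\end{lem}
\begin{proof}
Let $P^t$ be the formal transpose. We look for a differential operator $Q$ of order at most $j$, from $\C^a$-valued to scalar functions, with $QP^t=0$. At each point this is a system of $b\binom{j+1+d}{d}$ linear algebraic equations for the $a\binom{j+d}{d}$ coefficients of $Q$, and it depends smoothly on the point. For large $j$ there are more unknowns than equations. On a small ball where the system has its maximal rank, it therefore has a smooth nowhere vanishing solution.

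On this ball $PQ^t=0$, and $Q^t$ does not vanish identically on any open subset. Applying $Q^t$ to suitable test functions with disjoint supports gives infinitely many independent solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
For reasons of bidegree,
$$\HD^{0,1}=\{\alpha\in A^{0,1}\mid\db\alpha\in\mb A^{1,0}\}/\db A^{0,0}.$$
Let $U$ be a coordinate ball on which $\rank N$ takes its largest value. Over $U$, the cokernel of $\mb:\Lambda^{1,0}\to\Lambda^{0,2}$ is a vector bundle of rank
$$\binom n2-\rank N\le\binom n2-\binom{n-1}2-1=n-2.$$
Let $\Pi$ be the projection onto it, and fix an almost Hermitian metric. The system
$$\Pi\db\alpha=0,\qquad\db^*\alpha=0$$
consists of at most $n-1$ equations for the $n$ components of $\alpha$. By Lemma \ref{under}, it has an infinite dimensional space of solutions with compact support in $U$.

Since $\mb$ has constant rank on $U$, each solution satisfies $\db\alpha\in\mb A^{1,0}$, and so defines a class in $\HD^{0,1}$. If $\alpha=\db f$, then $\|\alpha\|^2=(f,\db^*\alpha)=0$. Hence the solutions inject into $\HD^{0,1}$.
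\end{proof}

We have made no attempt to optimise the dimensions in Theorem \ref{thmB}(2). By Theorem \ref{thmC}, the least real dimension of a compact maximally non-integrable manifold with $N\neq0$ and finite dimensional Dolbeault cohomology lies between $10$ and $96$. As for Question \ref{main}, the construction of Section \ref{model} gives no counterexample in dimension $6$, since there $\ker\beta=0$ whenever $J_\beta$ is non-integrable. The case which remains open is the following.

\begin{q}
Is there a compact almost complex $6$-manifold with finite dimensional Dolbeault cohomology whose Nijenhuis tensor is not identically zero and has rank at most one everywhere?
\end{q}

\end{document}
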